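# On operads, bimodules and dependent products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gambino and Joyal proved that the bicategory $\mathrm{OpdBim}_{\mathcal V}$ of operads and bimodules is cartesian closed. We prove that it is locally cartesian closed as far as its pullbacks allow. We determine the bimodules which admit all pullbacks, show that they are closed under dependent products, and classify them by universes which are themselves operads. The base $\mathcal V$ is an arbitrary presentable symmetric monoidal closed category.

## Introduction

### Operads and families of structures

Let $\mathcal V$ be a presentable symmetric monoidal closed category. Our operads are symmetric, many-sorted and enriched in $\mathcal V$. They are the objects of a bicategory $\mathrm{OpdBim}_{\mathcal V}$, abbreviated here to $\mathrm{Op}$, in which a *map* $p\colon B\to A$ is an $(A,B)$-bimodule. Such a map induces an analytic functor from $B$-algebras to $A$-algebras.

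Extending [FGHW], Gambino and Joyal proved that $\mathrm{Op}$ is cartesian closed [GJ, Theorem 5.4.6]. Recently, Anel, Fiore and Gambino embedded $\mathrm{Op}$ in the opposite of the bicategory of symmetric 2-rigs [AFG1]. Over $\mathrm{Set}$, they also characterized the coexponentiable 2-rigs and deduced a new proof of cartesian closure [AFG2].

These results concern the exponentiation of objects. However, algebraic structures often come in families, such as the modules over a variable monoid or the algebras over a variable operad. To exponentiate families one needs pullbacks and dependent products, and $\mathrm{Op}$ does not have all pullbacks.

The two examples share a feature. Call a set $X$ of sorts of an operad $B$ a *sieve* if $B[y_1,\dots,y_n;x]$ is initial whenever $x\in X$ and some $y_i\notin X$. In the operad for a monoid and a module, the sort of the monoid forms a sieve. A *display map* is, up to equivalence, the restriction from an operad to the full suboperad on a sieve.

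### Main results

A map is *carrable* if its pullback along every map exists in $\mathrm{Op}$.

**Theorem.**

1. *A map is carrable if and only if it is a display map* (Theorem 4.2.3).
2. *These maps include all maps to the terminal operad, and they are closed under composition, pullback and dependent products* (Proposition 2.1.3 and Theorem 2.2.2).
3. *They are exactly the pullbacks of the maps $\pi_K\colon\mathcal E_K\to\mathcal U_K$, where $K$ is a set and $\mathcal U_K$ is the operad of $K$-sorted operads. For infinite $K$, the pullbacks of $\pi_K$ are closed under composition and dependent products, and include the map from $\mathcal U_K$ to the terminal operad* (Theorem 2.3.1).
4. *Let $p\colon B\to A$ be any map. Pullback of display maps along $p$ has a right adjoint if and only if the category of right $B$-modules is an enriched presheaf category over the category of right $A$-modules. For $\mathcal V=\mathrm{Set}$, this holds if and only if $p$ is a display map* (Theorems 5.1.1 and 5.2.1).

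The theorem of Gambino and Joyal is the case of (2) in which the base is the terminal operad. By (1), no larger class of maps is stable under pullback, so the range of (2) is optimal.

In logical terms, cartesian closure is the structure required by the simply typed $\lambda$-calculus. Parts (2) and (3) give the structure required by dependent type theory with dependent sums, dependent products and a type of all types. All of this structure is bicategorical, and we do not discuss its strictification.

The main difficulty lies in (1). A carrable map is an arbitrary bimodule, and its pullbacks are only assumed to be universal among operads. We use specially chosen pullbacks to construct first a left adjoint, then a right adjoint on algebras, and finally a set of sorts in which the sieve is visible.

Several ingredients come from earlier work. Display maps go back to Taylor [T], and the structure in (2) is a bicategorical form of a $\pi$-clan [J]. The closest precedent for (2) and (3) is the model built from algebraic toposes by Hyland and Pitts [HP]; see also [C] for domains. Our construction of dependent products is a Weil restriction, and adapts to a variable base the approach to exponentials through 2-rigs of [AFG2]. Operads with a sieve are a many-sorted form of relative operads [V], and the operad of operads appears in [BD, BM]. Chapter 3 uses the classical method of polarization, or cross-effects [EM].

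**Organization of the paper.** Chapter 1 contains background. Chapter 2 constructs dependent products and universes. Chapter 3 develops a first-order calculus for operads, which Chapter 4 uses to classify the carrable maps. Chapter 5 treats dependent products along arbitrary maps.

## Chapter 1. Background

In this chapter we describe $\mathrm{Op}$ through categories of algebras, and give a criterion for recognizing such categories.

Limits, slices and adjoints are meant in the bicategorical sense. An object of a pullback of categories is thus a pair of objects with an isomorphism between their images; we omit the isomorphism from the notation. We write $0$ and $1$ for initial and terminal objects of categories, $I$ for monoidal units, $\top$ for the operad with no sorts, and $K^*$ for the set of finite lists in $K$.

### 1.1. Points of operads

A *rig* is a presentable symmetric monoidal closed $\mathcal V$-category, and a *rig map* is a cocontinuous symmetric strong monoidal $\mathcal V$-functor. Any rig $R$ can replace $\mathcal V$ as the base, and $R$-rigs are then rigs under $R$. The coproduct of two $R$-rigs is their completed tensor product $S\otimes_RT$ as presentable $R$-categories (cf. [GJ, Remark 1.2.3]).

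For an operad $A$ with set of sorts $|A|$, let $A(T)$ be the category of $A$-algebras in a rig $T$, which we call *$T$-points*. The envelope of $A$ is the symmetric monoidal $\mathcal V$-category with objects $|A|^*$ and hom-objects
$$\mathrm{Env}(A)[\bar x,\bar y]=\bigsqcup_{\varphi}\ \bigotimes_j A[(x_i)_{\varphi(i)=j};y_j],$$
where $\varphi$ ranges over the *index functions* from the positions of $\bar x$ to those of $\bar y$. Let $\mathcal V[A]$ be the rig of presheaves on $\mathrm{Env}(A)$. Rigs of this form are called *operadic*. The objects of $\mathcal V[A]$ are the right $A$-modules, and
$$(M\otimes N)[\bar x]=\bigsqcup M[\bar x_1]\otimes N[\bar x_2],\tag{1.1}$$
where the sum is over the splittings of $\bar x$ into two complementary sublists.

**Theorem 1.1.1** ([AFG1, Theorem A] and its enriched version there). *There are equivalences $\mathrm{Rig}[\mathcal V[A],T]\simeq A(T)$, under which an algebra $a$ corresponds to $(-)\circ_Aa$. The assignment $A\mapsto\mathcal V[A]$ is a full and faithful homomorphism $\mathrm{Op}\to\mathrm{Rig}^{\mathrm{op}}$. In particular, $\mathrm{Op}[B,A]\simeq A(\mathcal V[B])$.*

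Here bimodules are oriented as in [GJ]. The point of $A(\mathcal V[A])$ corresponding to the identity is the *generic algebra*. We also use the following standard facts (cf. [F] and [GJ, Sections 4.4–4.5]).

**(P1)** The category $A(T)$ is presentable. The forgetful functor $U=(U_x)\colon A(T)\to T^{|A|}$ is monadic and preserves sifted colimits. We write $F$ and $F_x$ for the left adjoints of $U$ and $U_x$. A rig map $T\to T'$ induces a cocontinuous *base change* functor $A(T)\to A(T')$.

**(P2)** A map $p\colon B\to A$ induces functors $p_T\colon B(T)\to A(T)$, which preserve sifted colimits and are pseudo-natural in the rig $T$.

**(P3)** By the Yoneda lemma, maps and 2-cells can be defined on $T$-points, pseudo-naturally in *operadic* $T$. A square in $\mathrm{Op}$ is a pullback if and only if it is one on $T$-points for all operadic $T$. A map $p$ has a left adjoint in $\mathrm{Op}$ if and only if the functors $p_T$, for operadic $T$, have left adjoints which commute with base change.

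**(P4)** Operads can be presented by generating operations and multilinear equations.

We call $p$ *cocontinuous* if $p_T$ is cocontinuous for every operadic $T$.

Let $\mathbb A^K$ be the operad with sorts $K$ and only identity operations, so that $\mathbb A^K(T)=T^K$. We write $\mathbb A$ when $K$ is a singleton. Let $A^u$ be the suboperad of unary operations of $A$. It is a $\mathcal V$-category, and $A^u(T)=[A^u,T]$. The restriction $u\colon A\to A^u$ has a left adjoint $e\colon A^u\to A$ in $\mathrm{Op}$ [GJ, Section 4.5].

### 1.2. Bases

**Lemma 1.2.1.** *Let $X$ be a homomorphism from rigs (respectively, operadic rigs) to cocomplete categories and cocontinuous functors. Let $W_k\colon X(T)\to T$, for $k$ in a set $K$, be pseudo-natural, jointly conservative functors which preserve reflexive coequalizers. Suppose that they have left adjoints $G_k$ commuting with base change. Then there are an operad $A$ with sorts $K$ and a pseudo-natural equivalence $X(T)\simeq A(T)$ which identifies $W_k$ with $U_k$.*

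*Proof.* The functor $W=(W_k)$ has the left adjoint $G(t)=\bigsqcup_kG_k(t_k)$, which commutes with base change. So $WG$ is a pseudo-natural monad on $T^K$. By the Yoneda lemma it comes from a monad on $\mathbb A^K$ in $\mathrm{Op}$, that is, from an operad $A$ with sorts $K$. The comparison functors $X(T)\to A(T)$ are pseudo-natural, and they are equivalences by the crude monadicity theorem. ∎

**Definition 1.2.2.** A *basis* of an operad $X$ is a small family of maps $G_k\colon\mathbb A\to X$ which have right adjoints in $\mathrm{Op}$, these being jointly conservative on $T$-points for operadic $T$.

The maps $F_x$ form the *standard basis* of $X$. By Lemma 1.2.1, every basis is the standard basis of an equivalent operad.

## Chapter 2. Display maps

We identify display maps over $A$ with operads enriched in $\mathcal V[A]$. Dependent products and universes are obtained from this description.

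### 2.1. Sieves and relative operads

**Definition 2.1.1.** A map $p\colon B\to A$ is a *display map of type $K$* if it is equivalent in $\mathrm{Op}/A$ to a restriction $B'\to A$, where $|B'|=|A|\sqcup K$, the set $|A|$ is a sieve in $B'$, and $A$ is the full suboperad on it. We write $\mathrm{Disp}(A)$ for the full sub-bicategory of $\mathrm{Op}/A$ on the display maps.

If $P$ is an operad enriched in $\mathcal V[A]$ and $a\in A(T)$, let $P_a=_{\mathrm{def}}P\circ_Aa$ be the resulting operad enriched in $T$.

**Proposition 2.1.2.** *The operads $B'$ of Definition 2.1.1 correspond to the $K$-sorted operads $P$ enriched in $R=\mathcal V[A]$. Write $B'=A\ltimes P$. For every rig $T$, the category $(A\ltimes P)(T)$ is the Grothendieck construction of $a\mapsto P_a(T)$ over $A(T)$. Moreover, $\mathcal V[A\ltimes P]\simeq R[P]$ as $R$-rigs.*

*Proof.* The correspondence is given by
$$P[\bar k;k][\bar x]=B'[\bar x\oplus\bar k;k]\qquad(\bar x\in|A|^*,\ \bar k\in K^*,\ k\in K).$$
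By the sieve condition, the operations of $B'$ with output in $|A|$ are those of $A$. The remaining partial compositions are of two kinds. Substitution into an input of sort in $|A|$ gives the right $A$-action on $P[\bar k;k]$. Substitution into an input of sort in $K$ gives, by (1.1), the partial compositions of $P$. The associativity axioms involving two, one or no substitutions of the first kind are, respectively, the module axioms, the $A$-linearity of composition in $P$, and associativity in $P$. Units and equivariance correspond directly.

A $B'$-algebra consists of an $A$-algebra $a$, objects $m_k$, and morphisms
$$B'[\bar x\oplus\bar k;k]\otimes a^{\bar x}\otimes m^{\bar k}\to m_k.$$
Compatibility with substitutions of the first kind says that these descend to $P_a[\bar k;k]\otimes m^{\bar k}$. The remaining axioms say that $m$ is a $P_a$-algebra. A morphism $(a,m)\to(a',m')$ is a morphism $a\to a'$ together with a morphism of $P_a$-algebras from $m$ to the restriction of $m'$.

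Finally, an $R$-rig is a pair $(T,a)$, and both $\mathcal V[A\ltimes P]$ and $R[P]$ corepresent $(T,a)\mapsto P_a(T)$. ∎

Applying Theorem 1.1.1 over the base $\mathcal V[A]$, we obtain
$$\mathrm{Disp}(A)\simeq\mathrm{OpdBim}_{\mathcal V[A]}.\tag{2.1}$$

**Proposition 2.1.3.**

1. *Display maps are carrable, and their pullbacks are display maps of the same type. These pullbacks are pullbacks on $T$-points for every rig $T$.*
2. *A composite of display maps of types $K$ and $K'$ is a display map of type $K\sqcup K'$.*
3. *Equivalences are display maps of type $\varnothing$, and $B\to\top$ is a display map of type $|B|$.*

*Proof.* A map $g\colon C\to A$ is a point of $A(\mathcal V[C])$, and $(P_g)_c\cong P_{g(c)}$ for $c\in C(T)$. By Proposition 2.1.2, $C\ltimes P_g$ is the pullback required in (1). For (2), part (1) lets us assume that the maps are $(A\ltimes P)\ltimes Q\to A\ltimes P\to A$, and a sieve in a sieve is a sieve. Part (3) is immediate. ∎

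**Lemma 2.1.4.** *Let $p\colon B\to A$ be cocontinuous, with a left adjoint $L$ whose unit is invertible. Then $p$ is a display map if and only if $B$ has a basis consisting of the maps $LF_x$, for $x\in|A|$, and of maps $G_k$ such that each $pG_k$ is constant at the initial algebra.*

*Proof.* The standard basis of $A\ltimes P$ has this form. Conversely, such a basis gives an equivalence $B\simeq B'$ with $|B'|=|A|\sqcup K$. The $|A|$-component of the monad of $B'$ is
$$(s,t)\longmapsto Up\Big(LFs\sqcup\bigsqcup_kG_kt_k\Big)\cong UFs.$$
It does not depend on $t$, so $|A|$ is a sieve. The full suboperad on $|A|$ is the monad of the adjunction $LF\dashv Up$, and restriction to it is the comparison functor of that adjunction. The unit of $L$ identifies this monad with $A$, and the comparison functor with $p$. ∎

### 2.2. Dependent products

Let $p\colon B\to A$ be carrable. A *dependent product* $\Pi_pq$ of $q\in\mathrm{Op}/B$ is an object of $\mathrm{Op}/A$ with equivalences
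$$(\mathrm{Op}/A)[g,\Pi_pq]\simeq(\mathrm{Op}/B)[p^*g,q],$$
pseudo-natural in $g\in\mathrm{Op}/A$. Note that $g$ is an arbitrary map.

**Lemma 2.2.1.** *Let $S$ be an $R$-rig whose underlying $R$-category is equivalent to $[J^{\mathrm{op}},R]$ for a small $R$-category $J$. For every $K'$-sorted operad $Q$ enriched in $S$, there is an operad $H$ enriched in $R$, with sorts $|J|\times K'$, such that*
$$H(T)\simeq Q(S\otimes_RT)$$
*pseudo-naturally in the $R$-rig $T$.*

*Proof.* Evaluation $[J^{\mathrm{op}},R]\to R^{|J|}$ and its left adjoint are cocontinuous $R$-functors. Tensoring them with $T$ gives an adjunction between $T^{|J|}$ and $S\otimes_RT\simeq[J^{\mathrm{op}},T]$, pseudo-natural in $T$. Its right adjoint is again evaluation, which is conservative and cocontinuous. Hence the components of
$$Q(S\otimes_RT)\longrightarrow(S\otimes_RT)^{K'}\longrightarrow T^{|J|\times K'}$$
satisfy the hypotheses of Lemma 1.2.1 over the base $R$. ∎

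**Theorem 2.2.2.** *Let $p\colon B\to A$ and $q\colon D\to B$ be display maps of types $K$ and $K'$. Then $\Pi_pq$ exists and is a display map of type $K^*\times K'$. Its formation commutes with pullback along every map into $A$.*

*Proof.* Write $B=A\ltimes P$ and $D=B\ltimes Q$, and put $R=\mathcal V[A]$ and $S=\mathcal V[B]$. By Proposition 2.1.2, $S\simeq[\mathrm{Env}(P)^{\mathrm{op}},R]$. So Lemma 2.2.1 gives an operad $H$ with sorts $K^*\times K'$.

Let $g\colon C\to A$ be a map. Proposition 2.1.3(1) says that the rig of $C\times_AB$ is the pushout $S\otimes_R\mathcal V[C]$. By Proposition 2.1.2, we have pseudo-natural equivalences
$$(\mathrm{Op}/A)[g,A\ltimes H]\simeq H(\mathcal V[C])\simeq Q(S\otimes_R\mathcal V[C])\simeq(\mathrm{Op}/B)[p^*g,q].\tag{2.2}$$

For the last assertion, let $h\colon A'\to A$, and let $p'$ and $h'$ be the projections from $B'=A'\times_AB$ to $A'$ and $B$. For $g\in\mathrm{Op}/A'$, the universal properties give
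$$(\mathrm{Op}/A')[g,h^*\Pi_pq]\simeq(\mathrm{Op}/B)[p^*(hg),q]\simeq(\mathrm{Op}/B')[p'^*g,h'^*q].$$
Thus $h^*\Pi_pq\simeq\Pi_{p'}h'^*q$. ∎

Taking $A=\top$, and for $q$ the projection $B\times C\to B$, we recover the exponential $C^B$ of [GJ].

### 2.3. Universes

By (P4), there is an operad $\mathcal U_K$, with sorts $K^*\times K$, whose $T$-points are the $K$-sorted operads enriched in $T$. Its generic algebra is an operad $P_K$ enriched in $\mathcal V[\mathcal U_K]$. Put $\mathcal E_K=_{\mathrm{def}}\mathcal U_K\ltimes P_K$. A point of $\mathcal E_K$ is an operad together with an algebra for it, and $\pi_K\colon\mathcal E_K\to\mathcal U_K$ forgets the algebra.

**Theorem 2.3.1.** *The display maps of type $K$ are exactly the pullbacks of $\pi_K$. If $K$ is infinite, they are closed under composition and dependent products, and $\mathcal U_K\to\top$ is one of them.*

*Proof.* By Theorem 1.1.1, maps $A\to\mathcal U_K$ correspond to $K$-sorted operads $P$ enriched in $\mathcal V[A]$. The pullback of $\pi_K$ along such a map is $A\ltimes P\to A$. If $K$ is infinite, then $K\sqcup K$ and $K^*\times K$ are in bijection with $K$. The remaining claims follow from Proposition 2.1.3 and Theorem 2.2.2. ∎

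The universe can classify itself because it bounds only the number of sorts, and puts no bound on the objects of operations.

## Chapter 3. Linear curves

The aim of this chapter is to show that bases can be recognized to first order (Proposition 3.2.2).

### 3.1. First-order equivalences

Write $\mathcal V[Z]$ for $\mathcal V[\mathbb A]$, and $T_n=\mathcal V[Z_1,\dots,Z_n]$ for $\mathcal V[\mathbb A^n]$. A *curve* in an operad $X$ is a map $E\colon\mathbb A\to X$, or equivalently a point of $X(\mathcal V[Z])$. It has coefficients $E[n]\in\mathcal V^{|X|}$, with
$$UE(t)=\bigsqcup_nE[n]\otimes_{\Sigma_n}t^{\otimes n}.$$
Expanding the tensor power gives the polarization formula
$$E(Z_1\sqcup\dots\sqcup Z_n)[1,\dots,1]\cong E[n].\tag{3.1}$$

A morphism in $X(T_n)$ is a *first-order equivalence* if it is invertible in every multidegree $(m_1,\dots,m_n)$ with all $m_i\le1$. For curves, this means invertibility in degrees $0$ and $1$.

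By (1.1), restriction to these multidegrees is a rig map from $T_n$ to the rig of families indexed by the subsets of $\{1,\dots,n\}$. First-order equivalences are the morphisms inverted by base change along this map. By (P1) and (P2), they are therefore closed under coproducts, stable under pushout, and preserved by every map $X\to Y$ of $\mathrm{Op}$. They also satisfy two-out-of-three and are preserved by the substitutions $Z\mapsto Z_i$.

**Definition 3.1.1.** A curve is *linear* if it is cocontinuous. We write $\mathrm{Lin}(X)$ for the category of linear curves in $X$.

**Lemma 3.1.2.** *A first-order equivalence $\alpha$ between linear curves is invertible.*

*Proof.* The morphism $\alpha(Z_1\sqcup\dots\sqcup Z_n)\cong\bigsqcup_i\alpha(Z_i)$ is a first-order equivalence. By (3.1), $\alpha[n]$ is invertible for every $n$. ∎

### 3.2. Linear curves and bases

For a curve $E$ in $X$, let $dE\in X^u(\mathcal V)$ be the coefficient $E[1]$ with its action of the unary operations. For $N\in X^u(\mathcal V)$, define a linear curve by $E_N(t)=_{\mathrm{def}}e(N\otimes t)$. Since $N\otimes Z$ is concentrated in degree one, there is an adjunction
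$$\mathrm{Hom}(E_N,E)\cong\mathrm{Hom}(N\otimes Z,uE)\cong\mathrm{Hom}(N,dE).\tag{3.2}$$
The category $\mathcal V$ acts on curves by $(v\cdot E)(t)=E(v\otimes t)$. The isomorphisms $d(v\cdot E)\cong v\otimes dE$ make $d$ a morphism of actions.

**Proposition 3.2.1.**

1. *If $E(0)$ is initial, the counit $E_{dE}\to E$ is a first-order equivalence.*
2. *The functor $d\colon\mathrm{Lin}(X)\to[X^u,\mathcal V]$ is an equivalence of categories with a $\mathcal V$-action.*
3. *If $E$ is linear, $\mathrm{Hom}(E,-)$ inverts first-order equivalences of curves.*

*Proof.* If $N$ is free on a family $(v_x)$, then $E_N$ is the free algebra on $(v_x\otimes Z)$, whose coefficient of degree one is $N$. So the unit $N\to dE_N$ is invertible for free $N$. Both sides preserve reflexive coequalizers, so the unit is always invertible.

By a triangle identity, the counit is invertible in degree one. If $E(0)$ is initial, then in degree zero it is a morphism between initial algebras. This proves (1). For linear $E$, the counit is invertible by Lemma 3.1.2, which proves (2). Part (3) follows from (2) and (3.2). ∎

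**Proposition 3.2.2.** *Let $j\colon X\to Y$ be a cocontinuous map which induces an equivalence $\mathrm{Lin}(X)\to\mathrm{Lin}(Y)$. Then $j$ takes bases to bases.*

*Proof.* Replacing $X$ by an equivalent operad, it suffices to treat the standard basis. Composition with $j$ commutes with the $\mathcal V$-actions. By Proposition 3.2.1(2), it gives an equivalence $\Theta\colon[X^u,\mathcal V]\to[Y^u,\mathcal V]$ of categories with a $\mathcal V$-action, and hence of $\mathcal V$-categories, such that $jE_N\cong E_{\Theta N}$.

The equivalence $\Theta$ is induced by an invertible distributor. Regarded as a bimodule concentrated in arity one, this is an equivalence $M\colon X^u\to Y^u$ in $\mathrm{Op}$, with $M(N\otimes t)\cong\Theta N\otimes t$. Taking $N=X[x;-]$, we find $jF_x\cong eMF_x^u$, where $(F_x^u)$ is the standard basis of $X^u$. So $jF_x$ has the right adjoint $U_xM^{-1}u$. These right adjoints are jointly conservative because $u$ is conservative. ∎

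## Chapter 4. Carrable maps

We now prove that every carrable map is a display map. Section 4.1 establishes the hypotheses of Lemma 2.1.4, and Section 4.2 constructs the required basis. We evaluate pullbacks only at operadic rigs, as (P3) permits. Note that a pullback of a carrable map is carrable, by the pasting law.

### 4.1. Existence of adjoints

**Lemma 4.1.1.** *Every carrable map $p\colon B\to A$ has a left adjoint in $\mathrm{Op}$.*

*Proof.* Fix $x\in|A|$. By (P4), there is an operad whose points consist of an $A$-algebra $a$, two objects $w_1,w_2$, and a morphism $w_1\otimes w_2\to a_x$. Let $Y$ be the pullback of $p$ along its forgetful map to $A$. For operadic $T$, the objects of $Y(T)$ are the quadruples
$$(w_1,\,w_2,\,b,\ \varphi\colon w_1\otimes w_2\to(pb)_x).$$

Let $t\in T$. Since $t\otimes0$ and $0\otimes I$ are initial, there are unique such objects of the forms $(t,0,0)$ and $(0,I,0)$. They corepresent the functors sending a quadruple to $T(t,w_1)$ and $T(I,w_2)$, respectively. Because $Y$ is an operad, their coproduct $y=(w_1,w_2,b,\varphi)$ exists and is preserved by base change. Let $\alpha\colon t\to w_1$ and $\beta\colon I\to w_2$ be its universal pair, and put
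$$\eta=\varphi\circ(\alpha\otimes\beta)\colon t\to(pb)_x.$$

Consider the object $y'=(t,I,b,\eta)$ and the morphism $\kappa=(\alpha,\beta,1_b)\colon y'\to y$. The pair $(1_t,1_I)$ determines a morphism $\nu\colon y\to y'$ with $\nu_1\alpha=1_t$ and $\nu_2\beta=1_I$. The composite $\kappa\nu$ fixes the universal pair, so it is the identity. Hence $\alpha$ and $\beta$ are invertible, and $y\cong y'$.

It follows that for every $\psi\colon t\to(pb')_x$ there is exactly one morphism $y'\to(t,I,b',\psi)$ whose first two components are identities. In other words, $\eta$ is a universal arrow from $t$ to $U_xp_T$. It is preserved by base change, so $U_xp$ has a left adjoint in $\mathrm{Op}$.

Since this holds for all $x$, the functor $p_T$ preserves limits. It is an accessible functor between presentable categories, so it has a left adjoint $L_T$. The functors $L_T$ commute with base change at the algebras $F_xt$, by what we have just proved. These algebras generate $A(T)$ under colimits, and the functors being compared are cocontinuous. Hence the $L_T$ commute with base change everywhere. ∎

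To obtain right adjoints, we use a construction which depends only on $A$.

**Lemma 4.1.2.** *For every operad $A$ there is a map $g\colon C\to A$ with the following property. For every rig $T$ there is a functor $\sigma\colon A(T)\to C(T)$ such that $g\sigma\cong\mathrm{Id}$, and each $\sigma(a)$ is a product $c_1\times c_2$ with $g(c_1)$ and $g(c_2)$ terminal.*

*Proof.* Let $f\colon a\to a'$ be a morphism of $A$-algebras in any rig, and let $\varepsilon\colon z\to I$ be a morphism of that rig. Put $w=a\sqcup F(z\otimes Ua')$. Let $\iota\colon z\otimes Ua'\to Uw$ be the canonical morphism, and let $\tau\colon w\to a'$ be determined by $f$ and $\varepsilon\otimes Ua'$. Define $H(f,\varepsilon)$ to be the universal algebra under $w$ in which the two morphisms
$$\varepsilon\otimes Uw,\quad\iota\circ(z\otimes U\tau)\ \colon\ z\otimes Uw\rightrightarrows Uw$$
become equal. This construction commutes with rig maps.

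If $z=0$, then $H(f,\varepsilon)\cong a$. If $\varepsilon=1_I$, then $\iota$ is a section of $U\tau$, and we claim that $H(f,\varepsilon)\cong a'$. Indeed, $\tau$ identifies the two morphisms. Any algebra morphism $h$ out of $w$ with $Uh=Uh\circ\iota\circ U\tau$ factors uniquely through $\tau$, by means of $Uh\circ\iota$. The latter respects the operations because tensor products of components of $U\tau$ are split epimorphisms.

Let $C$ be the operad whose $T$-points are the tuples $(s,z,\varepsilon,a,a',f)$, where

- $s$ is a commutative monoid, $z$ is an $s$-module and $\varepsilon\colon z\to s$ is $s$-linear;
- $a$ is an $A$-algebra in $T$, and $a'$ is an $A$-algebra in the rig of $s$-modules;
- $f\colon a\to a'$ is a morphism of $A$-algebras in $T$.

It exists by (P4), since $a'$ is just an $A$-algebra whose components are $s$-modules and whose operations are $s$-linear in each variable. Given such a tuple, form $H(s\otimes a\to a',\varepsilon)$ in the rig of $s$-modules, and take its underlying $A$-algebra in $T$. This construction commutes with base change. Its value at the generic algebra is therefore a map $g\colon C\to A$, whose value at any point is given by the same construction.

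The assignment $\theta(f)=(I,0,!,a,a',f)$ is a map to $C$ from the operad of morphisms of $A$-algebras. Evaluating at the generic algebra shows that $g\theta$ is isomorphic to the domain map. Hence $\sigma(a)=_{\mathrm{def}}\theta(a\to1)$ satisfies $g\sigma\cong\mathrm{Id}$.

Finally, let
$$c_1=(1,1,\mathrm{id},a,1,!),\qquad c_2=(I,0,!,1,1,\mathrm{id}),$$
where terminal objects carry their unique structures. Products of algebras are computed sortwise, so $c_1\times c_2\cong\sigma(a)$. The two cases computed above give $g(c_1)\cong1\cong g(c_2)$. ∎

**Proposition 4.1.3.** *Let $p\colon B\to A$ be carrable. For operadic $T$, the functor $p_T$ has a fully faithful right adjoint. In particular, $p$ is cocontinuous and its left adjoint $L$ has invertible unit.*

*Proof.* Let $q\colon Y\to C$ be the pullback of $p$ along the map $g$ of Lemma 4.1.2. By Lemma 4.1.1, both $p_T$ and $q_T$ preserve limits.

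Let $a\in A(T)$, and write $\sigma(a)=c_1\times c_2$. Since $p(1)$ and $g(c_i)$ are terminal, we have objects $y_i=(c_i,1)$ of $Y(T)$. For every $y$, the functor $q$ induces a bijection $\mathrm{Hom}(y,y_i)\cong\mathrm{Hom}(qy,c_i)$. As $q$ preserves products, $y_1\times y_2$ has the form $(\sigma a,b_a)$ with $pb_a\cong a$, and $q$ induces bijections
$$\mathrm{Hom}(y,(\sigma a,b_a))\cong\mathrm{Hom}(qy,\sigma a).$$

Given $b\in B(T)$ and $h\colon pb\to a$, take $y=(\sigma pb,b)$. Then $\sigma(h)$ has exactly one lift to $Y(T)$ with this domain and codomain. This says that there is exactly one morphism $b\to b_a$ over $h$. So $a\mapsto b_a$ is a right adjoint of $p_T$ with invertible counit. In an adjoint triple, one outer functor is fully faithful if and only if the other is, so the unit of $L$ is invertible. ∎

### 4.2. The classification

Fix a carrable map $p\colon B\to A$, with left adjoint $L$. For any $g\colon C\to A$, the left adjoint of the projection $C\times_AB\to C$ is
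$$c\longmapsto(c,Lgc),\tag{4.1}$$
as the adjunction $L\dashv p$ shows directly.

**Lemma 4.2.1.** *Let $q\colon Y\to C$ and $\pi\colon Y\to B$ be the projections from a pullback of $p$. Let $\alpha\colon y\to y'$ be a morphism of linear curves in $Y$. If $q\alpha$ is invertible and $\pi\alpha$ is a first-order equivalence, then $\alpha$ is invertible.*

*Proof.* Write $\alpha_i\colon y_i\to y_i'$ for the morphism $\alpha(Z_i)$ of $Y(T_n)$, and let $(c,b)$ be the coproduct of the $y_i$. Let $\tilde b$ be the pushout in $B(T_n)$ of
$$b\longleftarrow\bigsqcup_i\pi y_i\longrightarrow\bigsqcup_i\pi y_i'.$$
Each $p\pi\alpha_i$ is invertible, because $q\alpha_i$ is. Since $p$ is cocontinuous, $pb\to p\tilde b$ is invertible. Thus $(c,\tilde b)$ is an object of $Y(T_n)$ under $(c,b)$.

A morphism $(c,\tilde b)\to y''$ consists of morphisms $y_i\to y''$, together with an extension of each $\pi y_i\to\pi y''$ along $\pi\alpha_i$. Since $q\alpha_i$ is invertible, such an extension is the same as an extension of $y_i\to y''$ along $\alpha_i$. So $(c,\tilde b)$ is the coproduct of the $y_i'$. By linearity, the morphism $(c,b)\to(c,\tilde b)$ is $\alpha(Z_1\sqcup\dots\sqcup Z_n)$.

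Its component $b\to\tilde b$ is a pushout of $\bigsqcup_i\pi\alpha_i$, and hence a first-order equivalence. By (3.1), $(\pi\alpha)[n]$ is invertible for every $n$. So both components of $\alpha$ are invertible. ∎

The next pullback is taken along a map which vanishes to first order. This separates the sorts of the base from those of the fibre.

**Proposition 4.2.2.** *Let $C=\mathbb A\times A^u$, and define $g\colon C\to A$ by $g(s,m)=e(s\otimes m)$. The pullback $q\colon Y\to C$ of $p$ along $g$ is a display map.*

*Proof.* Let $B_0$ be the pullback of $p$ along the initial algebra $0\colon\top\to A$. For operadic $T$, the category $B_0(T)$ is the full subcategory of $B(T)$ on the objects $k$ with $pk$ initial. It is closed under colimits, by Proposition 4.1.3. Define
$$j\colon C\times B_0\to Y,\qquad j(c,k)=(c,\,Lgc\sqcup k),$$
using the isomorphism $p(Lgc\sqcup k)\cong gc$. The adjunction $L\dashv p$ gives
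$$\mathrm{Hom}_Y\big(j(c,k),(c',b')\big)\cong\mathrm{Hom}_C(c,c')\times\mathrm{Hom}_B(k,b').\tag{4.2}$$
Hence $j$ is cocontinuous. We show that it induces an equivalence on linear curves.

By Proposition 3.2.1(2), a linear curve $c$ in $C$ has the form $(v\otimes Z,N\otimes Z)$. Then $gc=e(v\otimes N\otimes Z^{\otimes2})$. Therefore $0\to gc$ and $0\to Lgc$ are first-order equivalences, and so is the inclusion
$$k\longrightarrow Lgc\sqcup k\tag{4.3}$$
for every curve $k$ in $B$.

*Full faithfulness.* For linear curves $(c,k)$ and $(c',k')$, Proposition 3.2.1(3) and (4.3) give $\mathrm{Hom}(k,k')\cong\mathrm{Hom}(k,Lgc'\sqcup k')$. The claim follows from (4.2).

*Essential surjectivity.* Let $y=(c,b)$ be a linear curve in $Y$. The curve $c$ is linear, since $q$ is cocontinuous by Proposition 4.1.3. The algebra $b(0)$ is initial, since $y(0)\cong j(0,0)$. By Proposition 3.2.1(1), there is a first-order equivalence $\kappa\colon k\to b$ with $k$ a linear curve in $B$.

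Both $pk\to pb\cong gc$ and $0\to gc$ are first-order equivalences, so $0\to pk$ is one too. The curves $0$ and $pk$ are linear, so $pk\cong0$ by Lemma 3.1.2. Thus $k$ is a linear curve in $B_0$.

Under (4.2), the pair $(1_c,\kappa)$ gives a morphism $\alpha\colon j(c,k)\to y$ of linear curves. Its component in $C$ is invertible. Its component in $B$ is a first-order equivalence, since its composite with (4.3) is $\kappa$. By Lemma 4.2.1, $\alpha$ is invertible.

By Proposition 3.2.2, $j$ takes the standard basis of $C\times B_0$ to a basis of $Y$. This basis consists of the images of the standard basis of $C$ under the left adjoint (4.1), and of curves which $q$ sends to $0$. Lemma 2.1.4 applies to $q$ by Proposition 4.1.3, and shows that $q$ is a display map. ∎

**Theorem 4.2.3.** *A map of $\mathrm{OpdBim}_{\mathcal V}$ is carrable if and only if it is a display map. Consequently, the carrable maps are closed under dependent products.*

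*Proof.* By Proposition 2.1.3 and Theorem 2.2.2, it remains to show that our carrable map $p$ is a display map. Let $B'=A^u\times_AB$ be its pullback along $e$, with projections $p'\colon B'\to A^u$ and $e'\colon B'\to B$. Since $e(m)\cong g(I,m)$, the map $p'$ is a pullback of the map $q$ of Proposition 4.2.2. So $p'$ is a display map.

Both $e$ and $p$ are cocontinuous, so colimits in $B'(T)$ are computed componentwise. Hence $e'$ is cocontinuous, and
$$\mathrm{Lin}(B')\simeq\mathrm{Lin}(A^u)\times_{\mathrm{Lin}(A)}\mathrm{Lin}(B).$$
By Proposition 3.2.1(2), $e$ induces an equivalence $\mathrm{Lin}(A^u)\simeq\mathrm{Lin}(A)$. So $e'$ induces an equivalence $\mathrm{Lin}(B')\simeq\mathrm{Lin}(B)$, and takes bases to bases by Proposition 3.2.2.

Let $L'$ be the left adjoint of $p'$. By Lemma 2.1.4, $B'$ has a basis consisting of the $L'F_x^u$ and of curves $G_k$ with $p'G_k\cong0$. By (4.1),
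$$e'L'F_x^u\cong LeF_x^u\cong LF_x,\qquad pe'G_k\cong ep'G_k\cong0.$$
A final application of Lemma 2.1.4 shows that $p$ is a display map. ∎

**Remark 4.2.4.** Suppose that $I$ is not initial in $\mathcal V$. The map $0\colon\top\to\mathbb A$ is not essentially surjective on $\mathcal V$-points, so it is not carrable by Proposition 4.1.3. Hence $\mathrm{Op}$ is not locally cartesian closed in the unrestricted sense. The same map has no dependent product along $\mathbb A\to\top$: it has no section, whereas every operad has an algebra in $\mathcal V$. So the hypothesis on $q$ in Theorem 2.2.2 cannot simply be omitted.

## Chapter 5. Dependent products along arbitrary maps

Display maps can be pulled back along any map $p\colon B\to A$. We may therefore ask when $p^*\colon\mathrm{Disp}(A)\to\mathrm{Disp}(B)$ has a right adjoint, without assuming that $p$ is carrable. Throughout this chapter, $f\colon R\to S$ is the rig map $\mathcal V[A]\to\mathcal V[B]$ corresponding to $p$.

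### 5.1. A criterion over any base

**Theorem 5.1.1.** *The homomorphism $p^*\colon\mathrm{Disp}(A)\to\mathrm{Disp}(B)$ has a right adjoint if and only if $S$ is equivalent, as an $R$-category, to $[J^{\mathrm{op}},R]$ for a small $R$-category $J$.*

*Proof.* If $g\colon C\to A$ is a display map, the rig of $C\times_AB$ is $S\otimes_R\mathcal V[C]$, by Proposition 2.1.3(1). So if $S$ is a presheaf $R$-category, Lemma 2.2.1 and the computation (2.2) give the right adjoint.

Conversely, let $A\ltimes H$ be the value of the right adjoint at $B\times\mathbb A\to B$. By (2.1), $H(T)\simeq S\otimes_RT$, pseudo-naturally in the operadic $R$-rig $T$. We apply Chapter 3 over the base $R$. The curves in $H$ are the symmetric sequences $E\in S\otimes_RR[Z]\simeq S[Z]$, with
$$E(t)=\bigsqcup_nE[n]\otimes_{\Sigma_n}t^{\otimes n}\in S\otimes_RT.$$
If $E$ is concentrated in degree one, it is linear. If $E$ is linear, then $E[0]=E(0)$ is initial. For $n\ge2$, (3.1) identifies $E[n]$ with the coefficient of $\bigsqcup_iE(Z_i)$ in multidegree $(1,\dots,1)$, which is also initial.

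Thus $\mathrm{Lin}(H)\simeq S$, compatibly with the actions of $R$. Proposition 3.2.1(2) gives $S\simeq[H^u,R]$ as $R$-categories. ∎

### 5.2. Operads in sets

**Theorem 5.2.1.** *Let $\mathcal V=\mathrm{Set}$. Then $p^*\colon\mathrm{Disp}(A)\to\mathrm{Disp}(B)$ has a right adjoint if and only if $p$ is a display map.*

*Proof.* One implication is Theorem 2.2.2. For the other, we may assume that idempotent unary operations split in $A$ and $B$, since adjoining splittings gives equivalent categories of algebras in every rig.

Idempotents then split in the envelopes. To see this, let $h$ be an idempotent on a list $\bar y$, and let $\bar y_0$ be the sublist on the image of its index function. We can write $h=\iota\rho$, where $\rho\colon\bar y\to\bar y_0$, and $\iota\colon\bar y_0\to\bar y$ inserts constants. The idempotent $\rho h\iota$ has the identity as its index function, so it splits, and a splitting of it gives one of $h$. Consequently, every object of $S$ whose hom-functor is cocontinuous is representable. We identify representables with lists.

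By Theorem 5.1.1, $S\simeq[J^{\mathrm{op}},R]$. Let $s_j\in S$ be the object represented by $j\in J$, and let $h_j\colon S\to R$ be its $R$-valued hom-functor, so that
$$h_j(M)[\bar x]=S(s_j\otimes f\bar x,M).$$
The functors $h_j$ are cocontinuous and jointly conservative, and they preserve tensors by objects of $R$. Hence all the objects $s_j\otimes f\bar x$, including the $s_j$, are lists, and they generate $S$. Every list is therefore a retract of one of them.

Only the empty list $I$ has a morphism to $I$, so $I\cong s_{j_0}\otimes f\bar x$ for some $j_0$ and $\bar x$. By (1.1), $s_{j_0}$ is the empty list. So every $f\bar x$ is a list, and $f$ restricts to a symmetric monoidal functor $\mathrm{Env}(A)\to\mathrm{Env}(B)$. By (1.1) again, the canonical isomorphism $h_j(I)\otimes\bar x'\cong h_j(f\bar x')$ gives bijections
$$\bigsqcup\ \mathrm{Env}(B)[s_j\oplus f\bar x_1,I]\times\mathrm{Env}(A)[\bar x_2,\bar x']\ \cong\ \mathrm{Env}(B)[s_j\oplus f\bar x,f\bar x'],\tag{5.1}$$
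where the sum is over the splittings of $\bar x$.

First take $j=j_0$. If $fx$ were empty for a sort $x$, then for $\bar x=(x,x)$ and $\bar x'=(x)$ the left side would have at least two elements, and the right side only one. So no $fx$ is empty, and (5.1) says that $f$ is fully faithful on envelopes.

Suppose that some $fx$ has length at least two. Consider the automorphism of $fx\oplus fx$ which exchanges the first entries of the two blocks. It is not in the image of $f$, because the index function of a morphism in the image sends each block into a single block. This contradicts fullness. Hence $f$ is induced by a fully faithful operad morphism $A\to B$, and $p$ is restriction along it.

Finally, let $\bar y\to fx$ be an operation of $B$, and write $\bar y$ as a retract of some $s_j\oplus f\bar x$. There is then a morphism $s_j\oplus f\bar x\to fx$, and (5.1) forces $s_j$ to be empty. So $\bar y$ is a retract of $f\bar x$. Since $f$ is fully faithful and idempotents split in $\mathrm{Env}(A)$, the list $\bar y$ lies in the essential image of $f$. Thus the sorts isomorphic to sorts of $A$ form a sieve in $B$. The full suboperad on this sieve is equivalent to $A$, so $p$ is a display map. ∎

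**Remark 5.2.2.** Theorem 5.2.1 does not hold over every base. Let $\mathcal V=\{0<1\}$, and let $p\colon\mathbb A\to\mathbb A$ be given by $p(t)=t\otimes t$. Then $R$ and $S$ are the power set of $\mathbb N$, and $f$ is induced by doubling. Separating even and odd numbers gives $S\simeq R\times R$ as $R$-categories, so $p^*$ has a right adjoint by Theorem 5.1.1. But $p$ is not cocontinuous, so it is not a display map.
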